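\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Frac}{Frac}

\newcommand{\ZZ}{{\mathbb Z}}
\def\kk{{\Bbbk}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\PP{{\mathcal P}}

\begin{document}

\title{Binomial expansion for saturated and \\ symbolic powers via adapted bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\`a, Jayanthan, Kumar and Nguyen proved a binomial expansion for the saturated powers of a sum of ideals in a tensor product of two algebras over a field. We give a short proof of their theorem that uses only linear algebra. With respect to a suitable basis of one factor, membership in a power of the sum is a condition on each coefficient separately, and so colon ideals can be read off. No Noetherian hypothesis is needed. The same basis leads to direct proofs of the criterion for saturated and ordinary powers to agree, and of the binomial expansion for both notions of symbolic powers.
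\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{sec.intro}

Let $A$ and $B$ be commutative algebras over a field $\kk$, and put $R = A \otimes_\kk B$. Ideals $I \subseteq A$ and $J \subseteq B$ will be denoted by the same letters as their extensions to $R$. When the three rings are Noetherian, the symbolic powers of $I+J$ satisfy
\begin{equation} \label{eq.bin}
(I+J)^{(s)} = \sum_{i=0}^s I^{(i)} J^{(s-i)}.
\end{equation}
This was shown for squarefree monomial ideals by Bocci et al.\ \cite[Theorem 7.8]{B+}, and for arbitrary ideals by H\`a, Nguyen, Trung and Trung \cite[Theorem 3.4]{HNTT}, who define symbolic powers by means of minimal primes. H\`a, Jayanthan, Kumar and Nguyen \cite{HJKN} later proved \eqref{eq.bin} for the definition that uses all associated primes as well. They treat the two definitions as instances of the following notion.

\begin{definition}[\cite{HJKN}] \label{def.sat}
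For ideals $I, K \subseteq A$ and an integer $s \ge 0$, the ideal
$$I^{(s)}_K = I^s : K^\infty = \bigcup_{t \ge 1} (I^s : K^t)$$
is called the $s$-th \emph{saturated power} of $I$ with respect to $K$. Here $I^0 = A$.
\end{definition}

The main result of \cite{HJKN}, Theorem 3.7 there, is a binomial expansion for saturated powers, under the assumption that $A$, $B$ and $R$ are Noetherian. Our purpose is to give a simpler proof, which also makes this assumption unnecessary.

\medskip

\noindent\textbf{Theorem \ref{thm.main}.} \emph{Let $A$ and $B$ be any commutative $\kk$-algebras, with ideals $I, K \subseteq A$ and $J, L \subseteq B$. For every $s \ge 1$,}
$$(I+J)^{(s)}_{KL} = \sum_{i=0}^s I^{(i)}_K J^{(s-i)}_L.$$

\medskip

The substance of the proof in \cite{HJKN} is a formula for the colon of a sum $\sum_i I_iJ_{s-i}$ by an ideal of $A$ \cite[Lemma 3.6]{HJKN}. That formula is first obtained for a principal ideal, by removing one summand at a time. It is then extended to finitely generated ideals through a series of lemmas on intersections \cite[Lemmas 3.2--3.5]{HJKN}, the last of which is an induction on $s$. Closely related identities for intersections and colons appear in earlier work of Swanson and Walker \cite[Lemmas 2.3 and 2.7]{SW}. The recent extension to rational powers by Dey, H\`a, Mahato and Mantero \cite[Theorem 3.11]{DHMM} relies on the same lemmas from \cite{HJKN}, and we know of no other proof in the literature.

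We replace all of these steps with one choice of basis. The model is the case $B = \kk[y]$, $J = (y)$, where
$$(I+J)^s = I^s \oplus I^{s-1}y \oplus \dots \oplus Iy^{s-1} \oplus Ay^s \oplus Ay^{s+1} \oplus \cdots$$
and a colon by an ideal of $A$ is visibly taken coefficient by coefficient. For arbitrary $B$ and $J$, a vector space basis of $B$ adapted to the chain $B \supseteq J \supseteq \dots \supseteq J^s$ does the job of the powers of $y$. The resulting decomposition is only $A$-linear, but this is all that a colon by an ideal of $A$ requires.

Adapted bases are a standard tool for filtered vector spaces, and bases were already used in this subject to prove $I \cap J = IJ$ and a variant of it; see \cite[Lemma 3.1]{HNTT} and \cite[Lemma 2.2]{SW}. Our contribution is the observation that adapting the basis to the whole chain makes the colon formula immediate. The final step, taking the colon by $K^t$ and then by $L^t$, is the one used in \cite{HJKN}.

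Section \ref{sec.bases} describes binomial sums in an adapted basis (Lemma \ref{lem.basis}). Section \ref{sec.bin} derives the colon formula (Lemma \ref{lem.colon}) and Theorem \ref{thm.main}. These three statements make up the entire proof of the main result. The rest of the paper contains applications of the same basis: a criterion for the equality of saturated and ordinary powers (Corollary \ref{cor.equality}) and, in Section \ref{sec.symb}, a direct proof of \eqref{eq.bin} for both definitions of symbolic powers (Theorem \ref{thm.symb}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Binomial sums and adapted bases} \label{sec.bases}

In this section and the next, $A$ and $B$ are arbitrary commutative $\kk$-algebras, and $s \ge 1$ is a fixed integer. By a \emph{filtration} in a ring we mean a descending chain of ideals $I_0 \supseteq I_1 \supseteq \cdots$ in which $I_0$ is the unit ideal. Following \cite{HNTT}, we call $\sum_{i=0}^s I_iJ_{s-i} \subseteq R$ the $s$-th \emph{binomial sum} of filtrations $\{I_i\}$ in $A$ and $\{J_j\}$ in $B$. For instance, $(I+J)^s$ is the $s$-th binomial sum of $\{I^i\}$ and $\{J^j\}$.

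Let $\{J_j\}$ be a filtration in $B$. Choose a $\kk$-basis of $J_s$, and extend it successively to bases of $J_{s-1}, \dots, J_0 = B$. We say that the resulting basis $\{b_\lambda\}$ of $B$ is \emph{adapted} to $\{J_j\}$, and we write $d_\lambda$ for the largest $j \le s$ with $b_\lambda \in J_j$. By construction,
$$J_j = \bigoplus_{d_\lambda \ge j} \kk\, b_\lambda \quad \text{for } 0 \le j \le s, \qquad \text{and} \qquad R = \bigoplus_\lambda A\, b_\lambda.$$
Thus each $x \in R$ is uniquely a finite sum $\sum_\lambda x_\lambda b_\lambda$ with coefficients $x_\lambda \in A$.

\begin{lemma} \label{lem.basis}
Let $\{b_\lambda\}$ be a basis of $B$ adapted to $\{J_j\}$. For every filtration $\{I_i\}$ in $A$,
$$\sum_{i=0}^s I_i J_{s-i} = \bigoplus_\lambda I_{s-d_\lambda}\, b_\lambda.$$
\end{lemma}

\begin{proof}
The ideal $I_iJ_{s-i}$ of $R$ is the $\kk$-span of the tensors $a \otimes b$ with $a \in I_i$ and $b \in J_{s-i}$. Hence
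$$I_iJ_{s-i} = \bigoplus_{d_\lambda \ge s-i} I_i\, b_\lambda.$$
On summing over $i$, the component at $b_\lambda$ becomes $\sum_{i = s-d_\lambda}^{s} I_i$. This equals $I_{s-d_\lambda}$, because the ideals $I_i$ descend.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Binomial expansion for saturated powers} \label{sec.bin}

The following formula is \cite[Lemma 3.6(2)]{HJKN} without its finiteness assumptions.

\begin{lemma} \label{lem.colon}
Let $\{I_i\}$ and $\{J_j\}$ be filtrations in $A$ and $B$. For every ideal $K \subseteq A$,
$$\Big(\sum_{i=0}^s I_i J_{s-i}\Big) :_R K = \sum_{i=0}^s (I_i :_A K) J_{s-i}.$$
\end{lemma}

\begin{proof}
Take a basis $\{b_\lambda\}$ adapted to $\{J_j\}$, and let $x = \sum_\lambda x_\lambda b_\lambda \in R$. For $a \in K$ we have $ax = \sum_\lambda (ax_\lambda) b_\lambda$. So, by Lemma \ref{lem.basis}, $x$ lies in the left hand side if and only if $x_\lambda \in I_{s-d_\lambda} :_A K$ for all $\lambda$. By the same lemma applied to the filtration $\{I_i :_A K\}$, this holds if and only if $x$ lies in the right hand side.
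\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm.main}
Let $A$ and $B$ be any commutative $\kk$-algebras, with ideals $I, K \subseteq A$ and $J, L \subseteq B$. For every $s \ge 1$,
$$(I+J)^{(s)}_{KL} = \sum_{i=0}^s I^{(i)}_K J^{(s-i)}_L.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem.colon} twice, the second time with $A$ and $B$ interchanged. For each $t \ge 1$, this gives
$$(I+J)^s :_R (KL)^t = \Big(\Big(\sum_{i=0}^s I^iJ^{s-i}\Big) :_R K^t\Big) :_R L^t = \sum_{i=0}^s (I^i :_A K^t)(J^{s-i} :_B L^t).$$
Now take the union over $t$. The colon ideals increase with $t$, and ascending unions commute with finite sums and products of ideals, so we obtain the stated formula.
\end{proof}

Reading off a single coefficient also recovers \cite[Theorem 3.9]{HJKN}, which is proved there using the associated primes of $(I+J)^s$.

\begin{corollary} \label{cor.equality}
Suppose that $I^{s-1} \neq I^s$ and $J^{s-1} \neq J^s$. Then $(I+J)^{(s)}_{KL} = (I+J)^s$ if and only if $I^{(i)}_K = I^i$ and $J^{(i)}_L = J^i$ for all $1 \le i \le s$.
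\end{corollary}

\begin{proof}
The ``if'' part follows from Theorem \ref{thm.main}. Conversely, assume that $(I+J)^{(s)}_{KL} = (I+J)^s$, and fix $1 \le i \le s$. Since $J^{s-1} \ne J^s$, we have $J^{s-i} \neq J^{s-i+1}$. Hence a basis adapted to $\{J^j\}$ has a member $b_\lambda$ with $d_\lambda = s-i$. For $a \in I^{(i)}_K$, Theorem \ref{thm.main} gives $ab_\lambda \in (I+J)^s$, and then Lemma \ref{lem.basis} gives $a \in I^i$. Thus $I^{(i)}_K = I^i$. The assertion for $J$ is symmetric.
\end{proof}

The field enters the proof only through the existence of adapted bases. It cannot be replaced by an arbitrary base ring.

\begin{example}
Take $\ZZ$ in place of $\kk$, and let $A = B = R = \ZZ$, $I = (0)$, $J = K = (2)$ and $L = (1)$. Then $(I+J)^{(1)}_{KL} = (1)$, whereas $I^{(1)}_K + J^{(1)}_L = (2)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Binomial expansion for symbolic powers} \label{sec.symb}

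From now on $A$, $B$ and $R$ are Noetherian, and $I \subseteq A$ and $J \subseteq B$ are proper ideals. For an ideal $H$ in a Noetherian ring $C$, let $\PP(H)$ stand either for $\Min_C(C/H)$ throughout or for $\Ass_C(C/H)$ throughout. We refer to these as the \emph{minimal case} and the \emph{associated case}. The corresponding symbolic powers are
$$H^{(s)} = \bigcap_{\pp \in \PP(H)} (H^sC_\pp \cap C).$$

In \cite[Theorem 4.1]{HJKN}, formula \eqref{eq.bin} is deduced from the saturated version with the help of the description of $\Ass_R(R/(I+J)^s)$ in \cite{NT} and a formula for grade in tensor products. Here we need only the following lemma, which also follows from \cite[Section 2]{HNTT}. We include a direct proof. The residue field at a prime $\pp$ is denoted by $k(\pp)$, and \emph{regular} means acting injectively.

\begin{lemma} \label{lem.primes}
In both cases, the following statements hold.
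\begin{enumerate}[\quad \rm (1)]
\item If $P \in \PP(I+J)$, then $P \cap A$ is contained in a member of $\PP(I)$, and $P \cap B$ is contained in a member of $\PP(J)$.
\item If $u \in R$ lies in no member of $\PP(I+J)$, then $u$ is regular on $F = k(\pp) \otimes_\kk k(\qq)$ for all $\pp \in \PP(I)$ and $\qq \in \PP(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry it is enough to consider $P \cap A$. The ring $R/(I+J) = (A/I) \otimes_\kk (B/J)$ is free over $A/I$. In the minimal case, the assertion is therefore going-down for flat maps. In the associated case, the elements of $P \cap A$ are zero-divisors on $R/(I+J)$, hence on $A/I$, and prime avoidance applies.

(2) In the associated case, the $R$-module $(A/\pp) \otimes_\kk (B/\qq)$ embeds in $R/(I+J)$. So $u$ is regular on this module, and hence on its localization $F$.

In the minimal case, $F$ is the quotient of $(A/I)_\pp \otimes_\kk (B/J)_\qq$, a localization of $R/(I+J)$, by a nilpotent ideal. So $u$ lies in no minimal prime of $F$. Choose a purely transcendental extension $E \subseteq k(\pp)$ of $\kk$ over which $k(\pp)$ is algebraic. The ring $D = E \otimes_\kk k(\qq)$ is a localization of a polynomial ring over $k(\qq)$, hence a domain, and $F = k(\pp) \otimes_E D$ is free and integral over $D$. Thus $F$ embeds in its localization $F' = F \otimes_D \Frac(D)$, which has dimension zero. Every prime of $F'$ contracts to a minimal prime of $F$. Therefore $u$ is a unit in $F'$, and so it is regular on $F$.
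\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{HNTT}, \cite[Theorem 4.1]{HJKN}}] \label{thm.symb}
For either definition of symbolic powers and every $s \ge 1$,
$$(I+J)^{(s)} = \sum_{i=0}^s I^{(i)} J^{(s-i)}.$$
\end{theorem}

\begin{proof}
Write $Q$ for the right hand side, and let $P \in \PP(I+J)$. By Lemma \ref{lem.primes}(1), the map $A \to R_P$ factors through $A_\pp$ for some $\pp \in \PP(I)$. Hence $I^{(i)}R_P = I^iR_P$ for all $i$, and likewise $J^{(j)}R_P = J^jR_P$ for all $j$. Thus $QR_P = (I+J)^sR_P$, which shows that $Q \subseteq (I+J)^{(s)}$.

Conversely, let $x \in (I+J)^{(s)}$. By prime avoidance, $ux \in (I+J)^s \subseteq Q$ for some $u$ lying in no member of $\PP(I+J)$. We must show that $u$ is regular on $R/Q$. In a basis adapted to $\{J^{(j)}\}$, the component of $I^{(s+1-j)} + J^{(j)}$ at $b_\lambda$ is $I^{(s+1-j)}$ if $j > d_\lambda$, and is $A$ otherwise. Comparing with Lemma \ref{lem.basis}, we get
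$$Q = \bigcap_{j=1}^s \big(I^{(s+1-j)} + J^{(j)}\big).$$
It is therefore enough to show that $u$ is regular on $(A/I^{(i)}) \otimes_\kk (B/J^{(j)})$ for all $i, j \ge 1$.

For this we use a familiar passage from residue fields to modules, as in arguments around the local criterion for flatness (cf.\ \cite[\S 22]{Mat}). By the definition of $I^{(i)}$ and Krull's intersection theorem, $A/I^{(i)}$ embeds in the product of the modules
$$M_\alpha = A_\pp/(I^i + \pp^n)A_\pp, \qquad \alpha = (\pp, n), \quad \pp \in \PP(I), \quad n \ge 1.$$
In the same way, $B/J^{(j)}$ embeds in a product of modules $N_\beta$, each of finite length over $B_\qq$ for some $\qq \in \PP(J)$. For any vector space $V$, the natural map $(\prod_\alpha M_\alpha) \otimes_\kk V \to \prod_\alpha (M_\alpha \otimes_\kk V)$ is injective, as one sees by expanding in a basis of $V$. Using this fact once in each factor, we obtain an $R$-linear embedding
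$$(A/I^{(i)}) \otimes_\kk (B/J^{(j)}) \hookrightarrow \prod_{\alpha, \beta} M_\alpha \otimes_\kk N_\beta.$$
Composition series of $M_\alpha$ and $N_\beta$ give a finite chain of $R$-submodules of $M_\alpha \otimes_\kk N_\beta$ whose successive quotients are copies of $k(\pp) \otimes_\kk k(\qq)$. By Lemma \ref{lem.primes}(2), $u$ is regular on these quotients. Hence it is regular on every $M_\alpha \otimes_\kk N_\beta$, and so on every submodule of their product, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
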